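\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\cY{{\mathcal Y}}
\def\cS{{\mathcal S}}
\def\dg{{\mathfrak d}}
\def\Def{\mathrm{Def}}
\def\dist{\mathrm{dist}}

\begin{document}

\title{Smoothing arbitrary contractions of class VII surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dloussky and Teleman proved that the surface obtained by contracting a cycle $C$ of $r$ rational curves in a minimal class VII surface is smoothable whenever its cusp is, and that this holds if $s=-C^2\leq 10$. We improve both statements.

We compute $H^2(\Theta_Y)$ for every normal surface $Y$ bimeromorphic to a Kato surface. It vanishes outside an explicit list of cases, and then $Y$ is smoothable if and only if its singularities are. The smooth deformations are of class VII or, up to blowing up, rational, Enriques or K3 surfaces.

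We also show that the contraction of $C$ is smoothable whenever $r>(s-2)^2/8$. For large $s$ the optimal condition is exactly $r>\lfloor (s-2)^2/8\rfloor-10$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The results}

Let $C$ be a cycle of $r$ rational curves in a minimal class VII surface $X$, with $s:=-C^2>0$. Contracting $C$ produces a normal surface with one cusp. The main theorem of Dloussky and Teleman \cite{DT} says that this surface is smoothable if and only if the cusp is, and that this is always the case for $s\leq 10$. Its smooth deformations are rational if $r<b_2(X)$, and are Enriques surfaces if $r=b_2(X)$.

This leaves two questions. What happens when other curves are contracted, for instance a cycle together with its branches? For which pairs $(r,s)$ is smoothability automatic?

For the first question, let $X_0$ be a Kato surface and $X\to X_0$ a composition of blow-ups, possibly the identity. Let $E\subset X$ be a reduced curve with negative definite intersection form, and let $\pi:X\to Y$ be its contraction. Every normal compact surface bimeromorphic to $X_0$ arises in this way. Denote by $\gamma(Y)$ the sum of the geometric genera of the singularities of $Y$.

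We will see that $\Omega^1\otimes\cK$ has a non-zero meromorphic section $\xi$ on only two kinds of Kato surfaces: the parabolic Inoue surfaces, and the intermediate surfaces which we call \emph{resonant} (section \ref{Kato}). The section is unique up to a scalar, and has a pole along every curve of $X_0$. We say that $Y$ is \emph{special} if $X_0$ is of one of these two kinds and $E$ contains all the poles of $\xi$ on $X$. For $X=X_0$ this means that $X$ is resonant and $E$ is the union of all its curves.

\begin{thA}
Let $X$, $E$, $Y$ be as above.
\begin{enumerate}
\item One has $h^2(\Theta_Y)=1$ if $Y$ is special, and $h^2(\Theta_Y)=0$ otherwise. In the latter case the morphism
$$\phi:\Def(Y)\to\prod_{y\in\mathrm{Sing}(Y)}\Def(Y,y)$$
is smooth, and $Y$ is smoothable if and only if all its singularities are.
\item If $X$ is minimal and $Y$ is special, then $\phi$ is not smooth.
\item If $X$ is minimal, $\gamma(Y)=1$, and $E$ contains a cycle whose cusp is smoothable, then $Y$ is smoothable, whether or not it is special.
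\item One has $\gamma(Y)\leq 2$. A smooth small deformation $Y'$ of $Y$ is
\begin{itemize}
\item of class VII if $\gamma(Y)=0$,
\item rational, or bimeromorphic to an Enriques surface, if $\gamma(Y)=1$,
\item bimeromorphic to a K3 surface if $\gamma(Y)=2$.
\end{itemize}
If $X$ is minimal, the Enriques and K3 surfaces which occur are minimal, and they occur only if $\cK^{\otimes 2}$ is trivial on $X\setminus E$.
\end{enumerate}
\end{thA}

According to the recent preprints \cite{Op}, \cite{Li}, which prove the global spherical shell conjecture, every minimal class VII surface with $b_2>0$ is a Kato surface. With this result, Theorem A covers every normal surface bimeromorphic to such a class VII surface. None of our proofs uses it.

The second question is answered by the following theorem.

\begin{thB}
Let $X$ be a minimal class VII surface, $C\subset X$ a cycle of $r$ rational curves with $s=-C^2>0$, and $Y$ the surface obtained by contracting $C$.
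\begin{enumerate}
\item If $r>(s-2)^2/8$, then $Y$ is smoothable.
\item There is an integer $s_0$ such that, for $s\geq s_0$, the surface $Y$ is smoothable as soon as $r>\lfloor (s-2)^2/8\rfloor-10$.
\item For every $s\geq 28$ and every $r$ with $1\leq r\leq\lfloor (s-2)^2/8\rfloor-10$, there is a pair $(X,C)$ with these invariants for which $Y$ is not smoothable.
\end{enumerate}
\end{thB}

If $r<b_2(X)$ one has $r+s=b_2(X)$ (see \cite{DT}), so the condition in (1) reads $s<\sqrt{8b_2(X)}-2$. By Theorem A(3), the sufficient conditions of Theorem B also apply to every contraction of a Kato surface which has $\gamma=1$ and contracts $C$.

Theorem B is at heart a statement about cusps. Wahl proved that a cusp is smoothable if $r>s^2-s$ \cite{Wa80}, and is not smoothable if $s>r+9$ \cite{Wa81}. Friedman and Miranda \cite{FM} treated the cusps of small length. Looijenga's conjecture \cite{Lo}, proved in \cite{GHK} and \cite{En}, makes the question decidable for each individual cusp, and it is our starting point. Theorem B shows that a quadratic condition is unavoidable, and finds the best one.

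Special cases of Theorem A were known. Besides \cite{DT}, Looijenga \cite{Lo} studied the contractions of the cycles of Inoue-Hirzebruch surfaces. Dloussky \cite{Dl11} showed that contracting the maximal divisor of a Kato surface gives singularities of genus one or two. Nishiguchi \cite{Ni} studied degenerations of K3 surfaces involving class VII surfaces which contain a cycle with branches. The strategy of deducing global smoothability from $H^2(\Theta_Y)=0$ is the one used in \cite{DT}. Our new step is to identify the obstructions with foliations, which are classified in \cite{DO}.

Two points remain open. For a special surface not covered by Theorem A(3), we do not know whether smoothability of the singularities implies smoothability of $Y$. For $28\leq s<s_0$ we determine the optimal threshold in Theorem B only to within $10$, and we have not computed $s_0$.

\subsection{Kato surfaces and their foliations. Resonance}\label{Kato}

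We recall some standard facts \cite{Dl84}, \cite{Na}, \cite{OT}. A Kato surface $X_0$ has algebraic dimension $0$ and satisfies $\cK^2=-b_2(X_0)<0$. Its group $\mathrm{Pic}^0(X_0)\simeq\C^*$ consists of the flat line bundles. The surface is built from a contracting germ $f:(\C^2,0)\to(\C^2,0)$, and its meromorphic tensor fields correspond to the $f$-invariant meromorphic germs. Let $D$ be the union of its rational curves. There are three classes.

\emph{Enoki surfaces.} Here $D$ is a cycle, $D^2=0$, and $\cK\cdot A=0$ for every component $A$ of $D$. There is no other curve, except on the parabolic Inoue surfaces. These contain one elliptic curve $T$, and have $\cK\simeq\cO(-D-T)$.

\emph{Inoue-Hirzebruch surfaces.} Here $D$ is negative definite and consists of one or two cycles, and $\cK(D)^{\otimes2}$ is trivial. There is no other curve.

\emph{Intermediate surfaces.} Here $D$ is negative definite and connected, and consists of a cycle with branches. There is no other curve. By Favre's theorem \cite{Fa} (see also \cite[section 4]{OT}) one can take
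\begin{equation}\label{germ}
f(z,\zeta)=(\lambda\zeta^{p}z+P(\zeta),\zeta^k),\qquad \lambda\in\C^*,\ p\geq1,\ k\geq2,
\end{equation}
where $P$ is a polynomial with $P(0)=0$. The curves of $X_0$ correspond to $\{\zeta=0\}$. We call $X_0$ \emph{resonant} if
$$k-1\ \hbox{ divides }\ p\quad\hbox{and}\quad \lambda=k^{-2}.$$
Lemma \ref{xi} shows that this does not depend on the choice of $f$. The germ $(\zeta z/4+\zeta,\zeta^2)$ gives an example with $b_2=2$.

By \cite[Theorem 5.5]{DO}, an Inoue-Hirzebruch surface has exactly two singular holomorphic foliations, and any other Kato surface has exactly one. Each of them is defined by a form
$$\eta\in H^0(X_0,\Omega^1(\log D)\otimes F),\qquad F\hbox{ flat},$$
which has a pole along every component of $D$ and vanishes along no curve. For Enoki surfaces $F$ is trivial. For intermediate surfaces $\eta$ is given by $d\zeta/\zeta$, which $f^*$ multiplies by $k$. For Inoue-Hirzebruch surfaces $f$ is monomial, and the two forms are the eigenvectors of $f^*$ in $\langle dz/z,d\zeta/\zeta\rangle$, with irrational real eigenvalues. In the last two cases $F$ has infinite order.

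When $D$ is negative definite, a non-trivial flat line bundle has no non-zero meromorphic section. Indeed, the divisor of such a section would be numerically trivial, hence zero.

\section{A vanishing theorem for arbitrary contractions}\label{Vanish}

We keep the notation $X_0$, $X$, $E$, $Y$ of the introduction. If $V$ is a vector bundle on $X$, then $H^0(X\setminus E,V)$ is the space of sections of the bidual of $\pi_*V$. The quotient of this bidual by $\pi_*V$ has finite length. Hence every section of $V$ on $X\setminus E$ is meromorphic along $E$.

\begin{lm}\label{pluri}
A non-zero meromorphic section of $\cK^{\otimes m}$, $m\geq1$, has no zeros on $X_0$. Its polar locus on $X$ contains a cycle of rational curves.
\end{lm}
\begin{proof}
Let $G$ be its divisor on $X_0$. If $X_0$ is an Enoki surface, then $G\cdot\cK\neq0$ shows that $G$ is not supported on $D$. So $X_0$ is a parabolic Inoue surface, and $G=-m(D+T)$ because the algebraic dimension is $0$.

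Otherwise let $C$ be a cycle in $X_0$. One has $(G+mC)\cdot A=m(\cK+C)\cdot A\geq0$ for every curve $A$, so $G+mC\leq0$ by negative definiteness.

In both cases there are no zeros, and there are poles of order at least $m$ along a cycle. This last property persists under blowing up.
\end{proof}

\begin{lm}\label{xi}
The space of meromorphic sections of $\Omega^1\otimes\cK$ on $X_0$ has dimension $1$ if $X_0$ is resonant or parabolic Inoue, and is zero otherwise. A generator $\xi$ has a pole along every curve of $X_0$. In the resonant case all these poles have order at least $2$.
\end{lm}
\begin{proof}
A non-zero section defines a foliation. So it has the form $\eta\otimes\omega$, where $\eta$ is one of the forms of section \ref{Kato} and $\omega$ is a meromorphic section of $\cK\otimes F^{-1}$. Given $\eta$, such a section $\omega$ is unique up to a scalar.

On an Inoue-Hirzebruch surface $\cK(D)\otimes F^{-1}$ is flat and non-trivial, so $\omega$ does not exist. On an Enoki surface $\omega$ is a meromorphic $2$-form. By the proof of Lemma \ref{pluri} it exists only in the parabolic case, and then $\xi$ has divisor $-2D-T$.

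On an intermediate surface, $\omega$ corresponds to a germ with $f^*\omega=k^{-1}\omega$ whose divisor is supported on $\{\zeta=0\}$. Write $\omega=\zeta^{-u-1}g\,dz\wedge d\zeta$ with $g(0)\neq0$. By (\ref{germ}),
$$f^*\omega=\lambda k\,\zeta^{p-ku-1}(g\circ f)\,dz\wedge d\zeta .$$
Hence $p=(k-1)u$ and $\lambda k^2=1$. Conversely, under these conditions $g=1$ gives a solution.

The divisor $G$ of $\omega$ is non-zero and satisfies $G\cdot A=\cK\cdot A\geq0$ for all curves $A$. Since $D$ is connected and negative definite, $-G$ is effective with support $D$. Thus $\eta\otimes\omega$ has poles of order at least $2$ along $D$.
\end{proof}

\begin{thry}\label{H2}
One has $h^2(Y,\Theta_Y)=1$ if $Y$ is special, and $h^2(Y,\Theta_Y)=0$ otherwise.
\end{thry}
\begin{proof}
A normal surface is Cohen-Macaulay, so $H^2(Y,\Theta_Y)$ is dual to $\mathrm{Hom}(\Theta_Y,\omega_Y)$. The sheaf $\mathcal{H}om(\Theta_Y,\omega_Y)$ is reflexive, hence
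$$H^2(Y,\Theta_Y)^*\simeq H^0(X\setminus E,\Omega^1\otimes\cK).$$
This is the space of meromorphic sections of $\Omega^1\otimes\cK$ on $X$ whose poles lie in $E$. Meromorphic tensor fields on $X$ and on $X_0$ are the same, so Lemma \ref{xi} applies.
\end{proof}

If $X=X_0$ is a parabolic Inoue surface, then $E$ cannot contain $D$, because $D^2=0$. This justifies the description of special surfaces given in the introduction for minimal $X$.

\begin{co}\label{gamma}
One has $\gamma(Y)\leq2$, and $(h^1(\cO_Y),h^2(\cO_Y))$ equals $(1,0)$, $(0,0)$, $(0,1)$ for $\gamma(Y)=0,1,2$ respectively. If $X$ is minimal and $Y$ is special, then $\gamma(Y)=1$.
\end{co}
\begin{proof}
The Leray spectral sequence gives an exact sequence
$$0\to H^1(\cO_Y)\to H^1(\cO_X)\simeq\C\to\C^{\gamma(Y)}\to H^2(\cO_Y)\to0,$$
and $h^2(\cO_Y)=h^0(X\setminus E,\cK)\leq1$. If $E$ contains a cycle $C$, then $H^1(\cO_X)\to H^1(\cO_C)$ is an isomorphism, so $h^1(\cO_Y)=0$. By Lemma \ref{pluri} this happens whenever $h^2(\cO_Y)=1$. The first statement follows.

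On a resonant surface $\cK\otimes F^{-1}$ has a meromorphic section and $F$ has none, so $\cK$ has none. Thus for $E=D$ one has $h^1(\cO_Y)=h^2(\cO_Y)=0$.
\end{proof}

\section{From local to global deformations}

\begin{pr}\label{locglob}
If $Y$ is not special, then $\phi$ is smooth, and $Y$ is smoothable if and only if all its singularities are.
\end{pr}
\begin{proof}
The vanishing of $H^2(\Theta_Y)$ implies that $\phi$ is smooth \cite[Lemma 1]{Ma}, \cite[Proposition 6.4]{Wa81}. In particular $\phi$ is surjective. A small deformation of $Y$ is smooth exactly when the induced deformations of its singularities are (see \cite[section 3]{DT}).
\end{proof}

In the remaining case for minimal $X$, the obstruction is effective.

\begin{pr}\label{fails}
Let $X$ be resonant and $E=D$. Some first order deformation of the singularity of $Y$ is not induced by a deformation of $Y$.
\end{pr}
\begin{proof}
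Let $U$ be the preimage of a small Stein neighbourhood of the singular point, and put $\cS=\Theta_X(-\log D)$. The space $H^2(X,\cS)$ is dual to $H^0(\Omega^1(\log D)\otimes\cK)$, which vanishes by Lemma \ref{xi}. The sheaves $\pi_*\cS$ and $\Theta_Y$ agree off a point, so they have the same $H^2$. The Leray spectral sequence therefore gives an exact sequence
$$H^1(X,\cS)\to H^1(U,\cS)\to H^2(Y,\Theta_Y)\to0 .$$
By Theorem \ref{H2} there is a first order deformation $(U_\varepsilon,D_\varepsilon)$ of the pair $(U,D)$ which is not induced by a deformation of $(X,D)$.

Since $\gamma(Y)=1$, the surjection $H^1(\cO_U)\to H^1(\cO_D)$ is an isomorphism. The obstruction to lifting a function $g\in\cO(U)$ to $U_\varepsilon$ lies in $H^1(\cO_U)$. Its image in $H^1(\cO_D)$ is the obstruction to lifting the constant $g|_D$ to $D_\varepsilon$, which is zero. So all functions lift, and $U_\varepsilon$ blows down to a flat deformation of the singularity.

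Suppose that this deformation extends to $Y$. Removing the singular point and gluing in $U_\varepsilon$ gives a deformation of $(X,D)$ which induces $(U_\varepsilon,D_\varepsilon)$, a contradiction.
\end{proof}

Smoothings can nevertheless be obtained from a partial resolution.

\begin{pr}\label{branches}
Suppose that $X$ is minimal, that $\gamma(Y)=1$, and that $E$ contains a cycle $C$ whose cusp is smoothable. Then $Y$ is smoothable.
\end{pr}
\begin{proof}
Let $\hat Y$ be the surface obtained by contracting only $C$. It is smoothable by \cite{DT}, so we may assume $E\neq C$. Then $C$ has fewer than $b_2(X)$ components, and by \cite{DT} the smooth deformations of $\hat Y$ are rational with $b_2\geq11$.

Such a rational surface has arbitrarily small deformations which are blow-ups of $\P^2$ at very general points. By openness of versality, the semi-universal family of $\hat Y$ has fibres $\hat Y_t$ of this kind arbitrarily close to $\hat Y$. On these fibres every smooth rational curve of negative self-intersection is a $(-1)$-curve \cite{dF}.

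The contraction $\rho:\hat Y\to Y$ satisfies $R^1\rho_*\cO=0$, since $\gamma(\hat Y)=\gamma(Y)=1$. Hence deformations of $\hat Y$ blow down to deformations of $Y$ \cite[Proposition 11.4]{KM}. We obtain a bimeromorphic morphism $\hat Y_t\to Y_t$ onto a normal small deformation of $Y$.

As $\chi(\cO_{Y_t})=1=\chi(\cO_{\hat Y_t})$, the singularities of $Y_t$ are rational. So the contracted curves are smooth and rational, and therefore are $(-1)$-curves. By negative definiteness they are pairwise disjoint. Thus $Y_t$ is smooth.
\end{proof}

\section{The sharp range for local smoothing of cusps}\label{Cusps}

A cyclic sequence of integers $\dg=[d_0,\dots,d_{s-1}]$ will be called \emph{anti-canonical} if it is the type of an anti-canonical cycle on a smooth rational surface. For $s\geq2$ this means that the components of the cycle have self-intersections $-d_i$. Put
$$r(\dg)=\sum_i(d_i-2),\qquad \Phi(s)=\frac{(s-2)^2}{8},\qquad \mu(u)=\min(u,2).$$
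Hirzebruch-Zagier duality is a bijection between the cusps with invariants $(r,s)$ and the sequences $\dg$ of length $s$ with all entries $\geq2$ and $r(\dg)=r\geq1$. By \cite{Lo}, \cite{GHK}, \cite{En}, \emph{a cusp is smoothable if and only if its dual sequence is anti-canonical.}

\subsection{Triangulations}

A \emph{reduction} of $\dg$ is obtained by repeating two operations:
\begin{itemize}
\item lowering an entry by $1$;
\item in length at least $3$, deleting an entry equal to $1$ and lowering its two neighbours by $1$.
\end{itemize}
The inverse operations are realized by blowing up a smooth point or a node of the cycle. So $\dg$ is anti-canonical if one of its reductions is.

For a vertex $v$ of a triangulated polygon, let $q(v)$ be the number of triangles containing $v$. We call $v$ an \emph{ear} if $q(v)=1$. Let $a,v_1,\dots,v_j,b$ be consecutive entries of $\dg$, and triangulate the polygon with these vertices so that $q(v_i)\leq d_{v_i}$ for all $i$. Cutting off ears one at a time gives a reduction which deletes the $v_i$ and lowers $a$, $b$ by $q(a)$, $q(b)$. We need two cases, in which the roles of $a$ and $b$ can be exchanged.
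\begin{itemize}
\item \emph{Fan.} If $d_{v_1}\geq1$ and the other $d_{v_i}$ are $\geq2$, we can delete the $v_i$, lowering $a$ by $j$ and $b$ by $1$.
\item \emph{Zigzag.} If all $d_{v_i}\geq3$, we can delete the $v_i$, lowering $a$ by $\mu(j)$ and $b$ by $1$.
\end{itemize}

Two distinct entries $a$, $b$ cut the rest of $\dg$ into two \emph{arcs} $W_1$, $W_2$. For an arc $W$ with at least two entries, consider the polygon whose vertices are the entries of $W$ and one more vertex $*$. A triangulation of it is \emph{admissible} if $q(v)\leq d_v$ for all $v\in W$. The \emph{cost} $c(W)$ is the minimum of $q(*)$ over the admissible triangulations. We put $c(W)=0$ if $W$ is a single non-negative entry, and $c(\emptyset)=-2$.

For non-empty $W$, cutting off ears shows that $c(W)$ is the least total amount by which $a$ and $b$ must be lowered to reduce $W$ to a single $0$. This is the correspondence between zero chains and triangulations of \cite{Ch}, \cite{St}. The next criterion reformulates the reduction to minimal models used in \cite{Lo}, \cite{FM}.

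\begin{pr}\label{crit}
Let $\dg$ have length at least $3$. If there are entries $a\neq b$ with
\begin{equation}\label{critineq}
d_a+d_b\geq c(W_1)+c(W_2),
\end{equation}
then $\dg$ is anti-canonical. The converse holds if all entries are positive.
\end{pr}
\begin{proof}
Inequality (\ref{critineq}) gives a reduction to $[n,0,-n,0]$ or to $[n,0,-n-2]$. These types are realized on Hirzebruch surfaces by two sections together with two fibres, respectively one fibre.

Conversely, let $\dg$ be realized on a rational surface. A $(-1)$-curve either is a component of the cycle or meets it transversally at one smooth point, so contracting it performs one of our operations. Contract $(-1)$-curves until the cycle has three components or contains a curve of self-intersection $0$. This is possible because a minimal rational surface has at most one negative curve.

In the first case the three entries are non-negative, and we lower one of them to $0$. In the second case the $0$-curve is a fibre of a ruling. Its two neighbours are sections, and the remaining components lie in one fibre. We then contract curves in the fibres until the ruling is minimal.

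In all cases we reach $[\alpha,0,\beta,0]$ with $\alpha+\beta\geq0$, or $[\alpha,0,\beta]$ with $\alpha+\beta\geq-2$. Let $a$, $b$ be the entries which have become $\alpha$, $\beta$. If a non-empty arc between them has been deleted entirely, we omit the last deletion in this arc and lower that entry to $0$ instead. This raises $\alpha+\beta$ by $2$. Now (\ref{critineq}) follows.
\end{proof}

From now on all entries of $\dg$ are $\geq2$. Such sequences are anti-canonical for $s\leq3$, as one sees by blowing up points on a nodal cubic, a conic plus a line, or a triangle in $\P^2$. For $s\geq4$, the fan from $*$ shows that the arc complementary to two adjacent entries $a$, $b$ has cost at most $s-3$. So if $\dg$ is not anti-canonical, then
\begin{equation}\label{adjacent}
d_a+d_b\leq s-6\ \hbox{ for adjacent }a,b,\qquad\hbox{hence}\quad s\geq10,\quad r(\dg)\leq \frac{s(s-10)}{2} .
\end{equation}

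\subsection{The general bound}

An entry is \emph{heavy} if it is $\geq3$, and its \emph{excess} is $e=d-2$. A \emph{chain} is a maximal string of $2$'s, and a \emph{block} is a maximal string of heavy entries. A heavy entry is \emph{inner} if both its neighbours are heavy. We call $\dg$ \emph{irreducible} if it has no reduction with all entries $\geq2$ which deletes $j\geq1$ entries and lowers $r$ by at most $3j$.

In this subsection, up to Theorem \ref{upper}, $\dg$ is irreducible and not anti-canonical, $s\geq13$, and $r=r(\dg)\geq1$. There is at least one chain, since otherwise a zigzag reduces $\dg$ to three positive entries. Let $t$ be the number of chains, which is also the number of blocks. If there is only one heavy entry, then $r\leq s-10$ by (\ref{adjacent}). Otherwise the following hold.
\begin{itemize}
\item[(I1)] Inner entries are $\geq4$.
\item[(I2)] A heavy entry adjacent to a chain of length $\ell$ has $e\leq\ell-1$. In particular $\ell\geq2$.
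\item[(I3)] If its block has at least three entries, the next entry of the block has $e\leq\ell$.
\end{itemize}
Indeed, deleting an inner entry $d$ lowers $r$ by $d$. If (I2) fails, a fan deletes the chain and lowers $r$ by $\ell+1$. If (I2) holds and (I3) fails, a fan deletes the chain and the adjacent heavy entry, and lowers $r$ by at most $2\ell+1$.

Let the $i$-th block have $m_i$ entries. Put $w_i=3$ if $m_i\geq4$ and both ends of the block equal $3$, and $w_i=\min(m_i,2)$ otherwise. The block can be \emph{collapsed} to $w_i$ entries $\geq2$ without changing any other entry. For $w_i=2$ we delete its inner entries by a zigzag. For $w_i=3$ we keep the first two entries and the last one, and use (I1). Let $L$ be the number of $2$'s in $\dg$, and put
$$\Lambda=L+\sum_iw_i,\qquad n_i=m_i-w_i,\qquad N=\sum_in_i=s-\Lambda .$$

Let $a$, $b$ be adjacent entries of the $i$-th block, with $u$ and $u'$ further entries of the block on their two sides. Collapse the other blocks. Delete these $u$ and $u'$ entries by zigzags, lowering $a$ and $b$ by $\mu(u)$ and $\mu(u')$. The remaining arc has $\Lambda-w_i$ entries, all $\geq2$ except that the two extreme ones may be $1$. Its cost is at most $\Lambda-w_i-1$. By Proposition \ref{crit},
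\begin{equation}\label{pair}
e_a+e_b\leq\Lambda-w_i-8+\mu(u)+\mu(u').
\end{equation}

Let $\sigma_i\geq4$ be the sum of the lengths of the chains on the two sides of the $i$-th block. Put $\delta_i=\sigma_i-2-e'-e''$, where $e'$, $e''$ are the excesses of the first and last entries of the block. By (I2) one has $\delta_i\geq0$. Finally put
$$\tau_i=\frac{\sigma_i}{2}+3\ \hbox{ if } m_i=1,\qquad \tau_i=6\ \hbox{ if } m_i=2,\qquad \tau_i=7\ \hbox{ if } m_i\geq3 .$$

\begin{lm}\label{count}
If $t=1$, then $r\leq(s-3)^2/8+1$. If $t\geq2$, then
\begin{equation}\label{main}
r\leq\Phi(s)+12-\frac{(N-\Lambda+10)^2}{8}-\sum_i\Big(\tau_i+\frac{\delta_i}{2}\Big).
\end{equation}
In both cases $r\leq\Phi(s)$.
\end{lm}
\begin{proof}
Consider one block and drop the index $i$. Let $e_1,\dots,e_m$ be its excesses and $\rho$ their sum. When we sum (\ref{pair}) over all $m-1$ adjacent pairs, the total of the terms $\mu(u)+\mu(u')$ is $4(m-1)-4$ for $m=2$, and $4(m-1)-6$ for $m\geq3$.

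Suppose $t=1$. We may assume $m\geq2$. Since $\Lambda-w=L$, (\ref{pair}) and (I2) give
$$2r\leq(m-1)(L-4)-4+2(L-1)=(m+1)(L-4)+2\leq\frac{(s-3)^2}{4}+2 .$$

Suppose $t\geq2$. We claim that
\begin{equation}\label{block}
\rho\leq\frac{n(\Lambda-6)}{2}+\sigma+2w-\tau-\frac{\delta}{2}.
\end{equation}
For $m=1$ one has $\rho=\sigma/2-1-\delta/2$, and for $m=2$ one has $\rho=\sigma-2-\delta$. So (\ref{block}) holds in these cases.

Let $m\geq3$ and $w=2$. Sum (\ref{pair}) first over all pairs, and then over the pairs of inner entries only, using $e_2+e_{m-1}\leq\sigma$ from (I3). This gives
\begin{align*}
2\rho&\leq(n+1)(\Lambda-6)-6+(\sigma-2-\delta),\\
2\rho&\leq(n-1)(\Lambda-6)+\sigma+2(\sigma-2-\delta).
\end{align*}
Adding these, we get $\rho\leq n(\Lambda-6)/2+\sigma-3-3\delta/4$, which implies (\ref{block}).

Let $w=3$, so that $e_1=e_m=1$ and $\delta=\sigma-4$. There are $n$ pairs of inner entries. The first has $u=1$ and the last has $u'=1$, so $2\rho\leq n(\Lambda-7)-2+\sigma+4$. This implies (\ref{block}).

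Now sum (\ref{block}) over the blocks. Since $\sum_i(\sigma_i+2w_i)=2\Lambda$, we get
$$r\leq\frac{(N+4)(\Lambda-6)}{2}+12-\sum_i\Big(\tau_i+\frac{\delta_i}{2}\Big).$$
This is (\ref{main}), because $(N+4)+(\Lambda-6)=s-2$.

It remains to check that $\sum\tau_i\geq12$. Every $\tau_i$ is at least $5$, so this is clear if $t\geq3$ or if some $m_i\geq3$. Otherwise $t=2$ and $\sigma_i=L\geq s-4\geq9$, so $\tau_1,\tau_2\geq6$.
\end{proof}

\begin{thry}\label{upper}
If $\dg$ has all entries $\geq2$ and is not anti-canonical, then $r(\dg)\leq\Phi(s)$.
\end{thry}
\begin{proof}
Put $\psi(10)=6$, $\psi(11)=9$, and $\psi(s)=\lfloor\Phi(s)\rfloor$ for $s\geq12$. Then $\psi\leq\Phi$ and $\psi(s)-\psi(s-1)\geq3$. We prove $r(\dg)\leq\psi(s)$ by induction.

For $s\leq12$ this follows from (\ref{adjacent}). Let $s\geq13$. If $\dg$ is irreducible, apply Lemma \ref{count}. Otherwise $\dg$ has a reduction $\dg'$ of length $s-j$, with entries $\geq2$, such that $r(\dg)\leq r(\dg')+3j$. As $\dg'$ is not anti-canonical, $r(\dg)\leq\psi(s-j)+3j\leq\psi(s)$.
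\end{proof}

\subsection{Extremal examples}

\begin{lm}\label{fan}
In a triangulated polygon with at least five vertices, let $v_1,\dots,v_p$ ($p\geq2$) be consecutive vertices with $q(v_i)\leq2$. Then there is a vertex $x$, called the apex of the string, such that all $xv_iv_{i+1}$ are triangles. If $u$ and $u'$ are the numbers of vertices between $x$ and the string on its two sides, then
$$q(x)\geq p-1+\mu(u)+\mu(u').$$
\end{lm}
\begin{proof}
Let $1<i<p$. If $v_i$ were an ear, the triangle on the other side of $v_{i-1}v_{i+1}$ would be the last one at both $v_{i-1}$ and $v_{i+1}$, and the polygon would be a quadrilateral. So $v_i$ lies on exactly one diagonal. The triangles on $v_{i-1}v_i$ and $v_iv_{i+1}$ therefore have the same third vertex, and this gives $x$.

If $u\geq1$, the diagonal $xv_1$ cuts off a polygon with $u+2$ vertices in which $v_1$ is an ear. Adjacent vertices are both ears only in a triangle, so $x$ lies on at least $\mu(u)$ triangles of this polygon. The same argument applies on the other side.
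\end{proof}

\begin{pr}\label{example}
Let $\ell\geq8$. Let $Z_1$, $Z_2$ be chains of length $\ell$, and put
$$H=(\ell-1,\ell-1),\qquad G=(\ell-1,\ell,\ell+1,\dots,\ell+1,\ell,\ell-1),$$
where $G$ has at least four entries. Then $\dg=[Z_1,H,Z_2,G]$ is not anti-canonical, and $r(\dg)=(s-2\ell)(\ell-1)-10$.
\end{pr}
\begin{proof}
The value of $r(\dg)$ is immediate. For a heavy entry $x$, let $\dist(x)$ be the number of entries between $x$ and the nearest chain. Then
$$d_x=\ell-1+\mu(\dist(x)).$$

Fix an admissible triangulation for an arc $W$. Let $P\subset W$ be a string of $p\geq\ell-1$ entries $2$, and suppose that its apex $x$ is not $*$. Then $x$ is heavy. In Lemma \ref{fan}, the side which does not contain $*$ has $u\geq\dist(x)$, and the other side has $u'\geq1$. So $q(x)\leq d_x$ forces the following:
\begin{equation}\label{apex}
p=\ell-1,\qquad P\hbox{ and }x\hbox{ lie at the two ends of }W,\qquad \mu(u)=\mu(\dist(x)).
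\end{equation}
In particular a whole chain contained in $W$ has apex $*$. If $W$ has $u$ entries before this chain and $u'$ after it, then
\begin{equation}\label{onechain}
c(W)\geq\ell-1+\mu(u)+\mu(u').
\end{equation}
We now show that (\ref{critineq}) fails for all $a$, $b$.

\emph{Case 1: $a$, $b$ lie in different blocks.} Each arc contains a chain. If $a$ has $j$ and $j'$ entries of its block on its two sides, then $j+j'\geq1$, so $\mu(j)+\mu(j')>\mu(\dist(a))$. The same holds for $b$. Hence (\ref{onechain}) gives $c(W_1)+c(W_2)>d_a+d_b$.

\emph{Case 2: $a$, $b$ lie in the same block.} One arc, say $W_1$, contains both chains, with $u$ entries before them and $u'$ after them. The two fans at $*$ enclose a polygon whose vertices are $*$, two chain ends, and the other block. The chain ends are ears of this polygon, and the block has at least two entries, so the polygon has at least three triangles at $*$. Thus $c(W_1)\geq2\ell+1+\mu(u)+\mu(u')$. On the other hand $c(W_2)\geq-2$ and $d_a+d_b\leq2\ell-2+\mu(u)+\mu(u')$.

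\emph{Case 3: $a$ lies in a chain, say $Z_1$, and $b$ is heavy.} Let $W_1$ contain $Z_2$, and let $j\geq\dist(b)$ be the number of entries between $b$ and $Z_2$. By (\ref{onechain}),
$$c(W_1)\geq\ell+1+\mu(j)\geq d_a+d_b .$$
If $W_2$ has at least two entries, then $c(W_2)\geq1$ and we are done. If $W_2$ is a single $2$, then $\dist(b)=0<j$, so the last inequality is strict and we are done.

Otherwise $a$ is an end of $Z_1$ and $d_b\leq\ell$. The other $\ell-1$ entries of $Z_1$ form a string in $W_1$. Its apex is $*$, because an apex as in (\ref{apex}) would separate $Z_2$ from $*$. Hence
$$c(W_1)+c(W_2)\geq(\ell-1)+(\ell-2)-2>\ell+2\geq d_a+d_b .$$

\emph{Case 4: $d_a=d_b=2$.} If $a$, $b$ lie in the same chain, (\ref{onechain}) gives a total cost of at least $\ell+1>4$. Otherwise each arc $W_i$ consists of a block, preceded by $p_i$ and followed by $p_i'$ entries $2$. We may assume $p_1+p_1'\geq\ell-1$.

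Suppose $c(W_1)\leq2$. Then $*$ and the $2$'s of $W_1$ form a string of at least $\ell$ vertices with $q\leq2$. Its apex $x$ lies in the block, and Lemma \ref{fan} gives $q(x)>d_x$ as in Case 1. So $c(W_1)\geq3$, and we are done unless $c(W_2)=1$.

In that case $*$ is an ear for $W_2$. If both ends of $W_2$ were $2$'s, they would be adjacent ears of the remaining polygon, which has at least four vertices. So $p_2=0$ or $p_2'=0$, and $W_1$ contains a string of $\ell-1$ entries $2$. An apex as in (\ref{apex}) would have $\dist(x)=0$ and $u\geq1$, which is impossible. So the apex is $*$, and $c(W_1)\geq\ell-2>4$.
\end{proof}

For every integer $\ell$ one has $(s-2\ell)(\ell-1)\leq\lfloor\Phi(s)\rfloor$, with equality for $\ell=\lfloor s/4\rfloor+1$. Lowering entries cannot make a sequence anti-canonical, so we obtain:

\begin{co}\label{lower}
For $s\geq28$ and $1\leq r\leq\lfloor\Phi(s)\rfloor-10$ there is a non-smoothable cusp with invariants $(r,s)$.
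\end{co}

\subsection{The exact threshold}

\begin{thry}\label{exact}
Let $s$ be sufficiently large. If $\dg$ has length $s$, has all entries $\geq2$, and is not anti-canonical, then $r(\dg)\leq\lfloor\Phi(s)\rfloor-10$.
\end{thry}
\begin{proof}
Suppose the contrary, so that $r>\Phi(s)-10$. All constants in $O(1)$ below are absolute.

\emph{Step 1: the shape of $\dg$.} By Theorem \ref{upper}, a reduction with entries $\geq2$ which deletes $j$ entries lowers $r$ by at least
$$\Phi(s)-\Phi(s-j)-10=\frac{j(2s-4-j)}{8}-10 .$$
Hence $\dg$ is irreducible, and its inner entries are at least $s/4-O(1)$. Lemma \ref{count} shows that $t\geq2$. It also shows that $t$, all $\delta_i$ and $|N-\Lambda|$ are bounded, and that $\sigma_i$ is bounded when $m_i=1$. In particular $N$ and $\Lambda$ are both $s/2+O(1)$, and some block $G$ has at least five entries.

By (I3), a chain adjacent to a block with at least three entries has length at least $s/4-O(1)$. Let $Z_1$, $Z_2$ be the two chains adjacent to $G$. Since $L\leq\Lambda$, their lengths $\ell_1$, $\ell_2$ are $s/4+O(1)$, and all other chains have bounded length. We draw three conclusions.
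\begin{itemize}
\item Every block adjacent to $Z_1$ or $Z_2$ has at least two entries.
\item The heavy entries adjacent to $Z_1$ or $Z_2$ are $s/4+O(1)$, because the $\delta_i$ are bounded.
\item A block which is not adjacent to both $Z_1$ and $Z_2$ has at most two entries, each at most $s/4+O(1)$.
\end{itemize}

\emph{Step 2: a bound for single entries.} Let $v$ lie in a block adjacent to both $Z_1$ and $Z_2$, with $u$ entries between $v$ and $Z_j$. Assume that the neighbour $a$ of $v$ on the side away from $Z_j$ is heavy. We claim that
\begin{equation}\label{single}
e_v\leq\ell_j-3+\mu(u).
\end{equation}
Suppose not, so that $d_v\geq\ell_j+\mu(u)$. Let $b$ be the heavy entry at the far end of $Z_j$. Delete the $u$ entries by a zigzag and then $Z_j$ by a fan. This leaves $v$ non-negative and lowers $b$ by $1$. One arc between $a$ and $b$ now consists of $v$ alone, and has cost $0$.

The other arc consists of $Z_{3-j}$, boundedly many further $2$'s, and boundedly many strings of heavy entries. By (I1) each of these strings collapses to at most three entries $\geq2$. The resulting arc has cost at most $s/4+O(1)$. But $d_a+d_b\geq s/2-O(1)$, so $\dg$ is anti-canonical by Proposition \ref{crit}. This contradiction proves (\ref{single}).

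\emph{Step 3: the count.} Put $\ell=\min(\ell_1,\ell_2)$. By (\ref{single}) all inner entries have $e\leq\ell-1$. The other heavy entries are bounded in number and have $e\leq\ell+O(1)$. Thus $r\leq(s-L)(\ell-1)+O(1)$. If $L>2\ell$, this is at most $\Phi(s)-\ell+O(1)$, a contradiction.

So $t=2$ and $\ell_1=\ell_2=\ell$. Now (\ref{single}) gives $e\leq\ell-3$ for the four ends of the two blocks, and $e\leq\ell-2$ for the second and the penultimate entries of $G$. Therefore
$$r\leq(s-2\ell)(\ell-1)-10\leq\lfloor\Phi(s)\rfloor-10,$$
which is again a contradiction.
\end{proof}

\section{Smooth deformations of arbitrary contractions}

We return to the notation of section \ref{Vanish}, and prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem A]
Statement (1) follows from Theorem \ref{H2} and Proposition \ref{locglob}. Statements (2) and (3) are Propositions \ref{fails} and \ref{branches}. We prove (4).

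The smooth fibres over an irreducible component of $\Def(Y)$ form a connected family, so they have the same Betti numbers, plurigenera and $c_1^2$. We may therefore assume that $Y'$ is a general fibre of a smoothing $p:\cY\to\Delta$ over a disc. By semicontinuity and the constancy of $\chi(\cO)$, the pair $(q(Y'),p_g(Y'))$ is the one given in Corollary \ref{gamma}.

The total space $\cY$ is normal. The reflexive power $\omega^{[m]}_{\cY}$ is flat over $\Delta$, and has depth at least $2$ at every point. So its restriction to $Y$ has no sections supported at points. By semicontinuity,
\begin{equation}\label{Pm}
P_m(Y')\leq h^0(X\setminus E,\cK^{\otimes m})\leq1\qquad(m\geq1).
\end{equation}

Suppose $\gamma(Y)=0$. The singularities are rational, so $E$ contains no cycle. By Lemma \ref{pluri} and (\ref{Pm}), all plurigenera of $Y'$ vanish. The links are rational homology spheres, and the Milnor fibres have $b_1=0$ \cite{GS}. Hence $b_1(Y')=b_1(X\setminus E)=b_1(X)=1$, and $Y'$ is of class VII.

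Suppose $\gamma(Y)=1$. Then $q(Y')=p_g(Y')=0$. If $P_2(Y')=0$, then $Y'$ is rational by Castelnuovo's criterion. Otherwise $Y'$ has Kodaira dimension $0$ by (\ref{Pm}), and its minimal model is an Enriques surface.

Suppose $\gamma(Y)=2$. Then $q(Y')=0$, $p_g(Y')=1$, and the Kodaira dimension is $0$. So the minimal model of $Y'$ is a K3 surface.

Finally let $X$ be minimal and $P_2(Y')=1$. A local generator of $p_*\omega^{[2]}_{\cY}$ restricts to a non-zero section of $\cK^{\otimes2}$ on $X\setminus E$. By Lemma \ref{pluri} this section vanishes nowhere. The zero divisor of the generator thus meets $Y$ in a finite set. A divisor in the threefold $\cY$ which meets the Cartier divisor $Y$ does so along a curve, so this zero divisor is empty near $Y$. Therefore $\cK_{Y'}^{\otimes2}$ is trivial, and $Y'$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem B]
By \cite{DT}, $Y$ is smoothable if and only if its cusp is, that is, if and only if the dual sequence of $C$ is anti-canonical. Statements (1) and (2) now follow from Theorems \ref{upper} and \ref{exact}. Every cusp is the contraction of a cycle in an Inoue-Hirzebruch surface \cite{Lo}, so (3) follows from Corollary \ref{lower}.
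\end{proof}

\end{document}
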